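\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,microtype}
\usepackage[letterpaper,hmargin=1.20in,top=.90in,bottom=1.00in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}

\newcommand{\x}{\times}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CP}{{\mathbb{CP}}{}^{2}}
\newcommand{\CPb}{\overline{\mathbb{CP}}{}^{2}}
\newcommand{\eu}{\mathrm{e}}

\title[Complex surfaces next to the BMY line]{Complex surfaces next to the\\ Bogomolov--Miyaoka--Yau line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct minimal complex surfaces of general type with $K^2=9\chi-1$ and arbitrarily large $\chi$, which is as close as a surface of general type can come to the Bogomolov--Miyaoka--Yau line without being a ball quotient. It follows that every line $K^2=9\chi-d$, with $d$ a positive integer, contains infinitely many points realized by minimal surfaces of general type. We also construct spin examples with $K^2=9\chi-2$. The surfaces are not simply connected.
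\end{abstract}

\maketitle

\section{Introduction}

The least understood part of the geography of complex surfaces and symplectic $4$--manifolds lies between the signature zero line $K^2=8\chi$ and the Bogomolov--Miyaoka--Yau (BMY) line $K^2=9\chi$. The distance of a surface from the latter is its \emph{defect}
\[
 \delta=9\chi-K^2=\chi-\sigma=\tfrac14(3\eu-K^2).
\]
For a surface of general type this is a nonnegative integer, and it vanishes exactly for ball quotients~\cite{BHPV,Miyaoka}. In signature zero, $\delta=\chi$, so small defect means small topology, and here there has been much recent progress. Baykur constructed simply connected minimal examples of signature zero with $\delta=2$ in the symplectic category and $\delta=12$ in the complex category~\cite{Baykur}, the latter found also by Szab\'o. Symplectic examples with $\delta=1$ appear in~\cite{Pencils}.

To keep the defect small while the signature grows is a different problem. The surfaces of Hirzebruch~\cite{Hirzebruch}, Sommese~\cite{Sommese}, and Roulleau and Urz\'ua~\cite{RU} show that the \emph{ratio} $K^2/\chi$ can approach $9$, and Z.~Chen~\cite{Chen} filled a large part of the positive signature region; see~\cite{FHP} for recent symplectic results. These works leave open whether the lines closest to the BMY line become empty when $\chi$ is large. We show that none of them does.

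\begin{mainthm}\label{thm:main}
For every integer $k\ge2$ not divisible by $3$, $4$ or $7$, there is a smooth complex projective surface $X_k$ with ample canonical class such that
\[
 \chi(X_k)=\frac{k^2-1}{3}\qquad\text{and}\qquad K_{X_k}^2=9\chi(X_k)-1 .
\]
\end{mainthm}

\noindent The first pairs $(\chi,K^2)$ are $(1,8)$, $(8,71)$, $(33,296)$, $(40,359)$ and $(56,503)$. The defect is the least possible off the BMY line, and we know of no earlier family of minimal surfaces with $\delta=1$ and unbounded $\chi$. Minimality is essential, since blowing up a ball quotient once also gives $\delta=1$. Corollary~\ref{cor:lines} treats the remaining lines $\delta=d$.

We start from Hirzebruch's configuration of four elliptic curves through a point of an abelian surface~\cite{Hirzebruch}, pass to an unramified cover of degree $n$, blow up the quadruple points, and take a cyclic cover of degree $r$ branched along the curves. The resulting defect is $n/r$. The branched cover exists only if a weighted sum of the four curves becomes divisible by $r$, and multiplication by an integer on the abelian surface provides this only at the cost of a degree much larger than $r$. Our observation is that the weights can be chosen, depending on $r$, so that the weighted sum is a \emph{single} cup product modulo $r$. Killing one of its two factors then takes a cover of degree just $n=r$. The suitable weights are points on a conic over $\Z_r$.

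For $k=2$ this is the construction of the surfaces with $p_g=q=2$ and $K^2=8$ by Polizzi, Rito and Roulleau~\cite{PRR}, which is the closest earlier work. Cup products have been used to make branch divisors divisible by Causin and Polizzi~\cite{CP} for products of curves and by Stover and Urz\'ua~\cite{SU} for ball quotients. Cyclic covers with carefully chosen weights, on configurations derived from Hirzebruch's, are central to~\cite{RU}.

\smallskip
The surfaces $X_k$ contain curves of square $-1$, so they are not spin. In the other parity we lose one more unit.

\begin{mainthm}\label{thm:spin}
For every integer $k\ge1$ prime to $42$, there is a smooth complex projective spin surface $Y_k$ with ample canonical class such that
\[
 \chi(Y_k)=\frac{8k^2-2}{3}\qquad\text{and}\qquad K_{Y_k}^2=9\chi(Y_k)-2 .
\]
\end{mainthm}

These results do not settle the simply connected problem. All our surfaces have $b_1\ge4$. In particular, although $Y_1$ is spin and has the Euler characteristic and signature of $\#_3(S^2\x S^2)$, it does not answer the question in~\cite{Baykur} of whether that homeomorphism type contains a complex surface. Remark~\ref{rem:limits} describes the limits of the construction, and two questions remain. \textit{Is every point $(\chi,9\chi-1)$ with $\chi\ge1$ realized by a minimal surface of general type?} \textit{Are infinitely many of them realized by simply connected surfaces?} The latter would be homeomorphic to $\#_{2\chi-1}\CP\,\#_{\chi}\CPb$.

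\subsection*{Conventions}
We write $\eu$, $\sigma$, $\chi$ and $K$ for the Euler characteristic, signature, holomorphic Euler characteristic and canonical class, so that $12\chi=K^2+\eu$. Cohomology is integral unless other coefficients are shown, and $\Z_r=\Z/r\Z$. A divisor and its Poincar\'e dual are denoted by the same letter. For a torus $\C^2/\Lambda$ we identify $H^1$ with $\operatorname{Hom}(\Lambda,\Z)$ and $H^2$ with the alternating forms on $\Lambda$. The standard facts we use on branched covers and ampleness can be found in~\cite{BHPV}. No computer calculation is used.

\section{The construction}\label{sec:construction}

Let $\omega=e^{2\pi i/3}$, $E=\C/\Z[\omega]$, $\Lambda=\Z[\omega]^2$ and $A=\C^2/\Lambda=E\x E$. The linear forms
\[
 \ell_1=z,\qquad \ell_2=w,\qquad \ell_3=z+w,\qquad \ell_4=z-\omega w
\]
define homomorphisms $A\to E$. The determinant of any two of them is a unit of $\Z[\omega]$, so each pair gives an isomorphism $A\to E\x E$. Their kernels $T_1,\dots,T_4$ are therefore elliptic curves, any two of which meet only at the origin, and transversely there. Put $\Lambda_i=\Lambda\cap\ker\ell_i=\pi_1(T_i)$, a direct summand of $\Lambda$, and let $t_i\in H^2(A)$ be the class of $T_i$. Then $t_i^2=0$ and $t_i\cdot t_j=1$ for $i\ne j$.

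Given integer weights $m_1,\dots,m_4$, set
\[
 \theta=\sum_i m_it_i,\qquad s_1=\sum_i m_i,\qquad s_2=\sum_{i<j}m_im_j .
\]
The intersection numbers above give
\begin{equation}\label{eq:theta}
 \theta\cdot t_i=s_1-m_i,\qquad \theta^2=2s_2 .
\end{equation}
Both of our families come from the following proposition.

\begin{prop}\label{p:cover}
Let $r\ge2$, and let $\Lambda'\subset\Lambda$ be a subgroup of finite index $n$. Suppose that
\begin{enumerate}
\item[(i)] each $m_i$ is prime to $r$, and $s_1\equiv0\pmod r$;
\item[(ii)] $\Lambda'+\Lambda_i=\Lambda$ for each $i$;
\item[(iii)] the restriction of $\theta$ to $\Lambda'$ is divisible by $r$.
\end{enumerate}
Then there is a smooth projective surface $S$ with ample canonical class and
\[
 \eu(S)=nr,\qquad K_S^2=3nr-\frac{4n}{r},\qquad \delta(S)=\frac nr,\qquad b_1(S)\ge4 .
\]
It contains four disjoint smooth elliptic curves of square $-n/r$.
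\end{prop}

\begin{proof}
The abelian surface $A'=\C^2/\Lambda'$ is an unramified cover of $A$ of degree $n$. By (ii), the preimage of each $T_i$ is connected, so it is an elliptic curve. These four curves meet exactly at the $n$ points over the origin, where they are pairwise transverse. Let $B$ be the blow-up of $A'$ at these points, and let $F=F_1+\dots+F_n$ be the exceptional divisor. The proper transforms $D_1,\dots,D_4$ are disjoint smooth elliptic curves, and we put $D=\sum D_i$. Keeping the same letters for classes pulled back from $A$, we have
\[
 K_B=F,\qquad D_i=t_i-F,\qquad F^2=D_i^2=-n,\qquad D_i\cdot F_j=1 .
\]

We first construct the branched cover. By (i) and (iii), the class $\sum m_iD_i=\theta-s_1F$ vanishes in $H^2(B;\Z_r)$. In the exact sequence
\[
 H^1(B\setminus D;\Z_r)\longrightarrow H^2(B,B\setminus D;\Z_r)\cong(\Z_r)^4\longrightarrow H^2(B;\Z_r),
\]
the first map evaluates a class on the four meridians, and the second sends $(c_i)$ to $\sum c_iD_i$. Hence there is a homomorphism $\pi_1(B\setminus D)\to\Z_r$ taking the meridian of $D_i$ to $m_i$. As each $m_i$ generates $\Z_r$, the associated $r$-fold cover is connected. For the same reason, in coordinates $(x,y)$ near any point of $D=\{y=0\}$, it is isomorphic to $(x,y)\mapsto(x,y^r)$. It thus extends to a finite holomorphic map $f\colon S\to B$ from a smooth compact connected surface, totally ramified over $D$. We have $f^*D_i=rR_i$ with $R_i\cong D_i$, and $R_i^2=D_i^2/r=-n/r$.

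Since $\eu(D)=0$, we get $\eu(S)=r\,\eu(B)=nr$. By the ramification formula, $K_S$ is numerically equivalent to $f^*N$, where
\[
 N=F+cD,\qquad c=1-\frac1r .
\]
We compute
\[
 N^2=n(-1+8c-4c^2)=n\bigl(3-4(1-c)^2\bigr)=n\Bigl(3-\frac4{r^2}\Bigr).
\]
This gives $K_S^2=rN^2=3nr-4n/r$, and hence $\delta(S)=n/r$.

Next we show that $N$ is ample. We have $N^2>0$, and since $c\ge1/2$,
\[
 N\cdot F_j=4c-1>0,\qquad N\cdot D_i=n-cn>0 .
\]
Any other irreducible curve $C\subset B$ maps onto a curve in $A$. The class $t_1+t_2$ is ample on $A=E\x E$, so
\[
 C\cdot(D_1+D_2+2F)=C\cdot(t_1+t_2)>0 .
\]
Thus $C$ meets the support of the effective divisor $N$ without being contained in it, and $N\cdot C>0$. By the Nakai--Moishezon criterion, $N$ is ample. As $f$ is finite, $S$ is projective and $K_S$ is ample.

Lastly, the map $S\to A$ has nonzero degree, so it is injective on rational cohomology. This gives $b_1(S)\ge4$.
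\end{proof}

\section{The weights and the two lattices}\label{sec:weights}

We now produce data satisfying the hypotheses of Proposition~\ref{p:cover} with $n/r=1$ or $2$. Call the weights \emph{$k$-admissible} if each $m_i$ is prime to $k$ and
\[
 s_1\equiv s_2\equiv0\pmod k .
\]
For example, $(1,-1,a,-a)$ is $k$-admissible for $k=a^2+1$. This family is already enough to make $\chi$ unbounded.

\begin{lemma}\label{lem:weights}
If $k$ is not divisible by $3$, $4$ or $7$, then $k$-admissible weights exist.
\end{lemma}

\begin{proof}
By the Chinese remainder theorem we may assume that $k$ is a prime power. For $k=2$ take $(1,1,1,1)$. Otherwise $k$ is a power of a prime $p$, with $p=5$ or $p\ge11$. Since $p$ is odd, the two congruences are equivalent to
\[
 \sum_i m_i\equiv\sum_i m_i^2\equiv0\pmod k .
\]
The hyperplane $\sum m_i=0$ in $\F_p^4$ is the orthogonal complement of $(1,1,1,1)$, a vector of square $4\ne0$. The form $\sum m_i^2$ is therefore nondegenerate on it, and our equations define a smooth plane conic over $\F_p$. Such a conic has $p+1$ points.

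Each of the four lines $m_i=0$ contains at most two of these points. So for $p\ge11$ there is a point with no zero coordinate, and for $p=5$ the point $(1,2,3,4)$ has this property. Since the conic is smooth, Hensel's lemma lifts the point to a solution modulo every power of $p$.
\end{proof}

The next lemma is the key step. The condition on $s_2$ makes $\theta$ decomposable modulo $k$, and the conditions on $s_1$ and the $m_i$ keep the four curves connected in the resulting cover.

\begin{lemma}\label{lem:isogeny}
For $k$-admissible weights, there is a subgroup $\Lambda(k)\subset\Lambda$ of index $k$ on which $\theta$ is divisible by $k$, and such that $\Lambda(k)+\Lambda_i=\Lambda$ for each $i$.
\end{lemma}

\begin{proof}
We may assume $k\ge2$. Regard $\theta$ as an alternating form on the free $\Z_k$-module $V=\Lambda/k\Lambda$. If $x_i,y_i$ is an oriented basis of $\Lambda_i$, then by~\eqref{eq:theta},
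\begin{equation}\label{eq:unit}
 \theta(x_i,y_i)=\theta\cdot t_i\equiv-m_i\pmod k ,
\end{equation}
which is a unit. In particular $\theta$ is unimodular on the summand $V_1=\Lambda_1/k\Lambda_1$. Hence $V=V_1\oplus V_1^\perp$, where $V_1^\perp\cong V/V_1$ is free of rank two. In a suitable basis $\alpha,\beta,\alpha',\beta'$ of the dual module we then have
\[
 \theta=\alpha\wedge\beta+\lambda\,\alpha'\wedge\beta',\qquad \lambda\in\Z_k .
\]
The Pfaffian of $\theta$ in this basis is $\lambda$. In an oriented integral basis of $\Lambda$ it is $\theta^2/2=s_2$, which vanishes modulo $k$. A change of basis multiplies the Pfaffian by a unit, so $\lambda=0$ and $\theta=\alpha\wedge\beta$ on $V$.

Let $\Lambda(k)$ be the kernel of $\alpha\colon\Lambda\to\Z_k$. It has index $k$, and $\theta$ vanishes on it modulo $k$. By~\eqref{eq:unit}, the element $\alpha(x_i)\beta(y_i)-\alpha(y_i)\beta(x_i)$ is a unit, so $\alpha(x_i)$ and $\alpha(y_i)$ generate $\Z_k$. Thus $\Lambda_i$ surjects onto $\Lambda/\Lambda(k)$ for each $i$.
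\end{proof}

For the spin examples we treat the prime $2$ differently. Let
\[
 \Lambda_{\mathrm s}=\{(z,w)\in\Lambda\mid z+\omega^2w\in2\Z[\omega]\}.
\]
It has index four in $\Lambda$, with quotient $\Z[\omega]/2\Z[\omega]\cong\F_4$.

\begin{lemma}\label{lem:spin}
We have $\Lambda_{\mathrm s}+\Lambda_i=\Lambda$ for each $i$. Moreover, there is an integral class $t_0$ on $\C^2/\Lambda_{\mathrm s}$ such that, on this torus,
\begin{equation}\label{eq:spin}
 t_1+t_2+t_3+t_4=2t_2+4t_0 .
\end{equation}
\end{lemma}

\begin{proof}
As $\Z[\omega]$-modules, $\Lambda_1,\dots,\Lambda_4$ are generated by $(0,1)$, $(1,0)$, $(1,-1)$ and $(\omega,1)$. The form $z+\omega^2w$ takes the values $\omega^2$, $1$, $1-\omega^2$ and $-1$ on these vectors. All four are nonzero in $\F_4$, which proves the first claim.

The substitution $(z,w)=(2v-\omega^2u,\,u)$ identifies $\Lambda_{\mathrm s}$ with the lattice of pairs $(u,v)\in\Z[\omega]^2$. In these coordinates
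\[
 \ell_1=-\omega^2u+2v,\qquad \ell_2=u,\qquad \ell_3=(1-\omega^2)u+2v,\qquad \ell_4=u+2v .
\]
Put $\ell_0=u+(1-\omega)v$. Using $|1-\omega|^2=3$, we find
\[
 \sum_{i=1}^4|\ell_i|^2
 =6|u|^2+12|v|^2+8\operatorname{Re}\bigl((1-\omega^2)u\bar v\bigr)
 =2|\ell_2|^2+4|\ell_0|^2 .
\]
Let $t_0$ be the pullback of the class of a point under $\ell_0\colon\C^2/\Lambda_{\mathrm s}\to E$. For $0\le j\le4$, the class $t_j$ is represented by the same constant multiple of $d\ell_j\wedge d\bar\ell_j$, and this $2$-form depends linearly on the Hermitian form $|\ell_j|^2$. Since the cohomology of a torus is torsion-free, \eqref{eq:spin} follows.
\end{proof}

\section{Proofs of Theorems~\ref*{thm:main} and~\ref*{thm:spin} and a corollary}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $k$-admissible weights by Lemma~\ref{lem:weights}. By Lemma~\ref{lem:isogeny}, Proposition~\ref{p:cover} applies with $\Lambda'=\Lambda(k)$ and $n=r=k$. The resulting surface $X_k$ has ample canonical class, $\eu=k^2$ and $K^2=3k^2-4$. Noether's formula gives $\chi=(k^2-1)/3$, so $K^2=9\chi-1$.
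\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spin}]
Choose $k$-admissible weights. As $k$ is odd, we can make them all odd by adding $k$ where needed. We take
\[
 r=2k,\qquad \Lambda'=\Lambda(k)\cap\Lambda_{\mathrm s},\qquad n=4k ,
\]
and check the hypotheses of Proposition~\ref{p:cover}. Condition (i) holds because $s_1$ is even and divisible by $k$. The group $\Lambda/\Lambda'$ is the product of $\Lambda/\Lambda(k)$ and $\Lambda/\Lambda_{\mathrm s}$, which have coprime orders. Each $\Lambda_i$ surjects onto both factors, hence onto the product, giving (ii). Finally, $\theta$ is divisible by $k$ on $\Lambda(k)$, and by~\eqref{eq:spin} we have $\theta\equiv\sum t_i\equiv0\pmod2$ on $\Lambda_{\mathrm s}$. This gives (iii).

We obtain a surface $Y_k$ with ample canonical class, $\eu=8k^2$ and $K^2=24k^2-8$. Thus $\chi=(8k^2-2)/3$ and $K^2=9\chi-2$.

To see that $Y_k$ is spin, divide by the subgroup of order $k$ of the deck group $\Z_{2k}$. This factors the cyclic cover as
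\[
 Y_k\xrightarrow{\ h\ }Z\xrightarrow{\ g\ }B ,
\]
where $Z$ is smooth and $g$ is a double cover branched along $D$. So $K_Z=g^*(F+L)$ for an integral class $L$ with $2L=D$. The group $H^2(B)$ is torsion-free and $D=\sum t_i-4F$, so~\eqref{eq:spin} gives $L=t_2+2t_0-2F$. Therefore
\[
 K_Z=g^*(t_2-F+2t_0)=g^*D_2+2g^*t_0 .
\]
As $g$ is branched along $D_2$, the class $g^*D_2$ is even, and so is $K_Z$. Then
\[
 K_{Y_k}=h^*K_Z+(k-1)\sum_i R_i
\]
is even too, because $k$ is odd. Hence $w_2(Y_k)=0$.
\end{proof}

\begin{corollary}\label{cor:lines}
For every integer $d\ge1$, there are minimal surfaces of general type with $K^2=9\chi-d$ and arbitrarily large $\chi$. For even $d$ they can be taken to be spin.
\end{corollary}

\begin{proof}
Since $b_1>0$, the surfaces $X_k$ and $Y_k$ have connected unramified covers of every degree. Such a cover multiplies $\chi$ and $\delta$ by its degree, keeps the canonical class ample, and is spin if the base is. Take covers of $X_k$ of degree $d$, or covers of $Y_k$ of degree $d/2$, and let $k$ grow.
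\end{proof}

\begin{remark}\label{rem:cusps}
Let $B_0$ be the blow-up of $A$ at the origin. The complement $H$ of the four proper transforms in $B_0$ is a ball quotient of finite volume with $\eu(H)=1$~\cite{Holzapfel}, and $X_k\setminus\bigcup R_i$ is an unramified cover of $H$ of degree $k^2$. So we also obtain complex hyperbolic surfaces of arbitrarily large volume with exactly four cusps, each compactified by an elliptic curve of square $-1$.
\end{remark}

\begin{remark}[What this configuration cannot give]\label{rem:limits}
Let $S\to B_0$ be any finite cover of degree $M$, with $S$ smooth and connected, which is unramified over $H$. Then $b_1(S)\ge4$ as before. The reduced preimage $R$ of the four curves is a disjoint union of elliptic curves. A component with ramification index $b$ that maps with degree $a$ has square $-a/b$. The class $K_S+R$ is the pullback of the log canonical class of $B_0$, whose square is $3$, and $\eu(S)=M$. Since $(K_S+R)\cdot R=0$, we get
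\[
 4\delta(S)=3\eu(S)-K_S^2=-R^2 .
\]
If $S$ is spin, each of the at least four components has even negative square, so $\delta(S)\ge2$. Theorem~\ref{thm:spin} is thus optimal among these covers. If $\delta(S)=1$, there is a single component over each curve, with $a=b$. Then $M=b^2$ and $\chi(S)=(b^2-1)/3$. Reaching the points of the line $K^2=9\chi-1$ where $3\chi+1$ is not a square will require a different construction.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BHPV} W.~Barth, K.~Hulek, C.~Peters and A.~Van de Ven, \emph{Compact complex surfaces}, second edition, Springer, 2004.

\bibitem{Baykur} R.~\.{I}.~Baykur, \emph{Small exotic 4-manifolds with signature zero}, arXiv:2611.39081.

\bibitem{CP} A.~Causin and F.~Polizzi, \emph{Surface braid groups, finite Heisenberg covers and double Kodaira fibrations}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{22} (2021).

\bibitem{Chen} Z.~Chen, \emph{The existence of algebraic surfaces with preassigned Chern numbers}, Math. Z. \textbf{206} (1991), 241--254.

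\bibitem{Pencils} \emph{Exotic symplectic $S^2\x S^2$ and $\CP\#\CPb$ via pencils}, preprint, arXiv:2612.33972.

\bibitem{FHP} S.~Fushida-Hardy, R.~Harris and B.~D.~Park, \emph{Slope inequalities for the geography problem of spin symplectic 4-manifolds}, arXiv:2608.25889.

\bibitem{Hirzebruch} F.~Hirzebruch, \emph{Chern numbers of algebraic surfaces: an example}, Math. Ann. \textbf{266} (1984), 351--356.

\bibitem{Holzapfel} R.-P.~Holzapfel, \emph{Chern numbers of algebraic surfaces: Hirzebruch's examples are Picard modular surfaces}, Math. Nachr. \textbf{126} (1986), 255--273.

\bibitem{Miyaoka} Y.~Miyaoka, \emph{The maximal number of quotient singularities on surfaces with given numerical invariants}, Math. Ann. \textbf{268} (1984), 159--171.

\bibitem{PRR} F.~Polizzi, C.~Rito and X.~Roulleau, \emph{A pair of rigid surfaces with $p_g=q=2$ and $K^2=8$ whose universal cover is not the bidisk}, Int. Math. Res. Not. IMRN (2020), no.~11, 3453--3493.

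\bibitem{RU} X.~Roulleau and G.~Urz\'ua, \emph{Chern slopes of simply connected complex surfaces of general type are dense in $[2,3]$}, Ann. of Math. (2) \textbf{182} (2015), 287--306.

\bibitem{Sommese} A.~J.~Sommese, \emph{On the density of ratios of Chern numbers of algebraic surfaces}, Math. Ann. \textbf{268} (1984), 207--221.

\bibitem{SU} M.~Stover and G.~Urz\'ua, \emph{Residual finiteness for central extensions of arithmetic lattices in $\mathrm{PU}(n,1)$}, Michigan Math. J. \textbf{72} (2022).

\end{thebibliography}

\end{document}
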